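\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ce}{\mathbb C}
\newcommand{\Pone}{\mathbb P^1}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\KK}{\mathcal K}
\newcommand{\mcS}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\Zb}{\overline{\mathfrak Z}}
\newcommand{\Smb}{\overline{Sm}}
\newcommand{\Rb}{\overline R}
\newcommand{\chb}{\overline{ch}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

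\title{Character values for $SL(2)$, Hochschild homology and the tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezrukavnikov and Kazhdan showed that the Chern character of an admissible representation of $SL(2)$, taken in a compactified category of smooth modules, is represented by a weightless function whose weighted orbital integrals are the character values at compact regular elements. We give a short proof of their theorem, valid in every characteristic. We embed the Hochschild homology group into the coinvariants of an explicit extension of the Hecke algebra. The Chern character is then computed on a horoball in the Bruhat--Tits tree, and its weighted orbital integral on a ball.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=SL(2,F)$, where $F$ is a non-Archimedean local field of any characteristic.

This note gives a new proof of the theorem of Bezrukavnikov and Kazhdan \cite[Theorem 5.1]{BK}, which recovers the character $\chi_\rho$ of an admissible representation $\rho$ on compact elements from its Chern character.

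Two earlier formulas lie behind that theorem. Write $\HH$ for the Hecke algebra and $Sm$ for the category of finitely generated smooth representations. At a regular elliptic element $g$, the value $\chi_\rho(g)$ is the orbital integral of $ch(\rho)\in HH_0(Sm)=\HH_G$. This was conjectured by Kazhdan and proved in \cite{SS} and \cite{B}. For cuspidal $\rho$ and any regular $g$, Arthur \cite{A1} expressed $\chi_\rho(g)$ as a weighted orbital integral $WO_g$ of a matrix coefficient.

The functional $WO_g$ is not conjugation invariant, so it cannot be applied to $ch(\rho)$. It is invariant on the space $\KK^c$ of weightless functions supported on compact elements. Bezrukavnikov and Kazhdan compactify $Sm$ to a category $\Smb$, and prove that
\begin{equation}\label{intro_a}
\KK^c_G\cong Im\big(HH_0^c(Sm)\to HH_0(\Smb)\big)
\end{equation}
and that, for compact regular $g$,
\begin{equation}\label{intro_b}
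WO_g(\chb(\rho))=\chi_\rho(g).
\end{equation}
They conjecture the same for all reductive groups; we treat only $SL(2)$.

Their proof of \eqref{intro_b} uses an intertwining object of $\Smb$, studied through the geometry of second adjointness \cite{BK2}. It also uses Tate's central extension, a Riemann--Roch formula for sheaves of algebras on a curve, and a continuity statement drawn from Harish-Chandra's local character expansion and the character tables of $PGL(2)$. None of these is needed here.

Our starting point is that the weight in $WO_g$ and the extension of a projective module to $\Smb$ depend on the same choice, a \emph{height} $D$ on $F^2\setminus 0$. In section \ref{sec_K} we record this dependence in a $G$-module $E$, an extension of $\HH$ by a trivial module, on which $WO_g$ becomes invariant. In section \ref{sec_cat} we embed $HH_0(\Smb)$ into $E_G$. Section \ref{sec_pf} contains the proof proper. Formula \eqref{intro_a} comes from the snake lemma and a computation with a two-dimensional space. For \eqref{intro_b} we restrict the Schneider--Stuhler resolution of $\rho$ to two kinds of subtrees. A horoball gives a resolution in $\Smb$, hence a formula for $\chb(\rho)$. A large ball, which is the intersection of two horoballs, turns $WO_g(\chb(\rho))$ into the trace of $g$ on a finite-dimensional subspace of $\rho$.

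Several of the ingredients are due to others. The resolution comes from \cite{SS}. Its exactness on subtrees, and the computation of characters on large balls, are due to Korman \cite{Ko} and, in any rank, to Meyer and Solleveld \cite{MS}; we include the short proofs for a tree. Vaintrob \cite{V} has also used the building to study the compactified category. Making $WO_g$ invariant by a correction from the torus, and obtaining the weight as the volume of a truncated torus, are ideas of Arthur \cite{A2,A3}. For the effect of the Jacquet functor on Hochschild homology see \cite{N,C}. Like \cite[\S 5.2]{BK}, our proof of \eqref{intro_a} combines a gluing complex with the horospherical transform. From \cite{BK} we use only the constructions needed to state the theorem.

\section{Weightless functions and heights}\label{sec_K}

\subsection{Notation}
Let $O\subset F$ be the ring of integers, $\varpi$ a uniformizer, and $v_1,v_2$ the standard basis of $F^2$. Put
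\[
t_a=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad
u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\bar u(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
These matrices form subgroups $T\cong F^\times$, $U$ and $\bar U$, and we set $B=TU$. Let $K_0$, $K_1$ be the stabilizers of the lattices $L_0=O\oplus O$, $L_1=O\oplus\varpi O$. They generate $G$. Put $I=K_0\cap K_1$.

Haar measures on $G$, $T$, $U$ give volume one to the intersections with $K_0$. Thus $dy=dk\,du\,dt$ for $y=kut$, $k\in K_0$. We write $\mcS(X)$ for the locally constant compactly supported measures on $X$, and identify them with functions when $X$ is $G$, $T$ or $G/T$. A group as a subscript denotes coinvariants.

The group $G$ acts on $\HH=\mcS(G)$ by conjugation, $f\mapsto{}^yf$. A function $f\in\HH$ is \emph{weightless} if $\int_U f(yut_ay^{-1})\,du=0$ for all $y\in G$ and $a\in F^\times$. It is enough to take $y\in K_0$. Such functions form a submodule $\KK$. Those supported on the open and closed set $\{|\tr|\le1\}$ of compact elements form $\KK^c$.

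The convolution algebra $R=\mcS(F^\times)$ is a direct sum of copies of $\Ce[z^{\pm1}]$, one for each character of $O^\times$; here $z$ is translation by $\varpi$. Let $R^+=\mcS(O\setminus0)$ be the corresponding sum of copies of $\Ce[z]$. Put $\Rb=R/zR^+=\mcS(\{|a|\ge1\})$.

\subsection{Traces}
The groups $G$ and $F^\times$ act by push-forward on $\Pi=\mcS(F^2\setminus0)$. We identify $F^2\setminus0$ with $G/U$ by $y\mapsto yv_1$. Each $O^\times$-isotypic part of $\Pi$ is free over $\Ce[z^{\pm1}]$. So an $R$-linear operator on $\Pi$ with finitely generated image has a trace $\Tr\in R$. This applies to $\phi f$, where $f\in\HH$ and $\phi$ is a locally constant function on $\Pone=\Pone(F)$, acting by multiplication.

\begin{lem}\label{trace}
We have
\begin{equation}\label{tr1}
\Tr(\phi f)(a)=\int_{K_0}\phi(kv_1)\int_U f(kut_ak^{-1})\,du\,dk .
\end{equation}
For $a\ne\pm1$ we also have
\begin{equation}\label{tr2}
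\begin{aligned}
\Tr(\phi f)(a)&=|1-a^2|\int_{G/T}f(yt_ay^{-1})\,\phi(yv_1)\,dy,\\
\Tr(\phi f)(a^{-1})&=|1-a^{-2}|\int_{G/T}f(yt_ay^{-1})\,\phi(yv_2)\,dy.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Push-forward along $(k,a)\mapsto akv_1$ makes $\Pi$ a direct summand of $\mcS(K_0)\otimes R$. Substitute $xk=k'ut_a$ in $f*\delta_k=\int f(x)\delta_{xk}\,dx$. This shows that $f$ acts by the $R$-valued kernel $(k',k)\mapsto\int_Uf(k'ut_ak^{-1})\,du$. Integrating over the diagonal gives \eqref{tr1}. The identity
\begin{equation}\label{conj}
u(s)\,t_a\,u(-s)=u\big((1-a^2)s\big)\,t_a
\end{equation}
gives the first line of \eqref{tr2}. The second follows by multiplying $y$ on the right by a Weyl element.
\end{proof}

Define the horospherical transform $A:\HH\to\mcS(\Pone)\otimes R$ by $\int\phi\,Af=\Tr(\phi f)$. We view $Af$ as a function $a\mapsto Af(a)\in\mcS(\Pone)$. By cyclicity of the trace, $A$ is $G$-equivariant for the trivial action on $R$. By \eqref{tr1}, its kernel is $\KK$.

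\subsection{The module $E$}
A \emph{height} is a locally constant function $D:F^2\setminus0\to\mathbb Z$ with $D(av)=D(v)+\val(a)$. For $i=0,1$ let $D_i$ be the height such that $D_i(v)\ge0$ exactly when $v\in L_i$. Put ${}^yD=D\circ y^{-1}$. The difference of two heights is a function on $\Pone$, so we may define
\[
E=\HH\oplus\Rb,\qquad [f]_D=\big(f,\ \Tr((D-D_0)f)\big)\in E .
\]
Let $G$ act trivially on $\Rb$, and set
\[
y\,[f]_D=[{}^yf]_{{}^yD}.
\]
This is consistent, because $[f]_D-[f]_{D'}=(0,\Tr((D-D')f))$ does not change when $f$, $D$, $D'$ are all conjugated by $y$. Thus $E$ is a smooth $G$-module, and
\begin{equation}\label{action}
y(f,\omega)=\big({}^yf,\ \omega+\Tr((D_0-{}^{y^{-1}}\!D_0)f)\big).
\end{equation}

Let $E^0\subset E$ be the submodule defined by $\Tr f=0$. The quotient $E/E^0$ is a trivial module. For $f\in\KK$ the element $[f]_D=(f,0)$ is independent of $D$, so $\KK$ is canonically a submodule of $E^0$.

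\subsection{Weighted orbital integrals}
A compact regular semisimple element $g$ is either elliptic or conjugate to $t_a$ with $a\in O^\times\setminus\{\pm1\}$. In the elliptic case $WO_g(f)=\int_Gf(ygy^{-1})\,dy$. In the split case
\[
WO_{t_a}(f)=\int_{G/T}f(yt_ay^{-1})\,w_{D_0}(y)\,dy,\qquad w_D(y)=D(yv_1)+D(yv_2).
\]
On $\KK$ we put $WO_g=WO_{t_a}$ for all conjugates $g$ of $t_a$. We extend these functionals to $E$ by
\[
WO_g(f,\omega)=WO_g(f)\ \ (g\text{ elliptic}),\qquad
WO_{t_a}(f,\omega)=WO_{t_a}(f)+\frac{\omega(a)+\omega(a^{-1})}{|1-a^2|}.
\]
Set $G(D,n)=\{y\in G\ |\ D(yv_1)\ge-n,\ D(yv_2)\ge-n\}$.

\begin{lem}\label{WO}
a) These functionals on $E$ are $G$-invariant.

b) Fix $f$, $D$ and $a\in O^\times\setminus\{\pm1\}$. For large $n$,
\[
\int_{G(D,n)}f(yt_ay^{-1})\,dy=WO_{t_a}([f]_D)+(2n+1)\,\frac{\Tr(f)(a)}{|1-a^2|}.
\]
The bound on $n$ is locally uniform in $a$.
\end{lem}

\begin{proof}
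The elliptic case of a) is clear. In the split case, \eqref{tr2} with $\phi=D-D_0$ gives
\[
WO_{t_a}([f]_D)=\int_{G/T}f(yt_ay^{-1})\,w_D(y)\,dy.
\]
The right side is unchanged when $f$ and $D$ are conjugated together. This proves a).

We have $yt_b\in G(D,n)$ exactly when $-n-D(yv_1)\le\val(b)\le n+D(yv_2)$. These $b$ form a set of volume $2n+1+w_D(y)$, provided this number is nonnegative. By \eqref{conj}, the function $f(yt_ay^{-1})$ is supported in a compact subset of $G/T$, which can be chosen locally independent of $a$. Integrating first over $T$ and using \eqref{tr2} gives b).
\end{proof}

The set $G(D_0,n)$ consists of the matrices with entries in $\varpi^{-n}O$. So for $f\in\KK$ the value $WO_{t_a}(f)$ is the limit of the integrals over large balls in $G$. This is the normalization used in \cite[\S5.4]{BK}.

\section{The compactified category and its Hochschild homology}\label{sec_cat}

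\subsection{The theorem}
We recall the setting of \cite[Example 3.2 and \S4]{BK}. A representation $\rho$ is regarded as a right $\HH$-module through $v\cdot y=\rho(y^{-1})v$. The Jacquet module of $M$ is the $R$-module $M_U=M\otimes_\HH\Pi$.

The spectrum $\Z$ of the Bernstein center is a disjoint union of points and affine curves. Let $\Zb$ be its componentwise completion and $\partial=\Zb\setminus\Z$. The natural map $\Spec R^+\to\Zb$ identifies $\{z=0\}$ with $\partial$ and is \'etale there. The sheaf of algebras $\Hb$ on $\Zb$ is glued from $\HH$ on $\Z$ and, near $z=0$, the algebra of $R^+$-linear operators on $\Pi_{D_0\ge0}$ that are bi-invariant under an open subgroup of $K_0$. Here $\Pi_{D\ge0}$ denotes the measures supported on $\{D\ge0\}$.

The \emph{compactified category} $\Smb$ consists of the coherent right $\Hb$-modules. Equivalently, an object is a pair $(M,M_+)$, where $M\in Sm$ and $M_+$ is a finitely generated $R^+$-module, together with an isomorphism $M_+[z^{-1}]\cong M_U$. Let $Adm\subset Sm$ be the subcategory of admissible modules. For $V\in Adm$ the space $V_U$ is finite-dimensional by Jacquet's theorem \cite[\S3.3]{Cas}, and we identify $V$ with the object $(V,V_U)$.

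Let $\F$ be the sheafified Hochschild complex of $\Hb$. Then $HH_*(\Smb)$ is the homology of $R\Gamma(\Zb,\F)$, see \cite{Ke}. The group $HH^c_*(Sm)$ is the homology of Deligne's complex $R\Gamma_c(\Z,\F)$, see \cite{D}. In both cases one takes the direct sum over components. There is an exact triangle
\begin{equation}\label{triangle}
R\Gamma_c(\Z,\F)\to R\Gamma(\Zb,\F)\to\widehat\F,
\end{equation}
where $\widehat\F$ is the completion along $\partial$. The Chern character $\chb:K^0(\Smb)\to HH_0(\Smb)$ sends a locally projective object to the class of its identity map. An admissible module vanishes near $\partial$, so its Chern character comes from $HH_0^c(Sm)$.

\begin{theorem}[Bezrukavnikov--Kazhdan]\label{main}
a) There is a canonical isomorphism
\[
\KK^c_G\cong Im\big(HH_0^c(Sm)\to HH_0(\Smb)\big).
\]

b) Under this isomorphism, $WO_g(\chb(\rho))=\chi_\rho(g)$ for every $\rho\in Adm$ and every compact regular semisimple $g\in G$.
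\end{theorem}

\begin{remark}\label{sides}
Our explicit formulas depend on the use of right modules. With left modules, already the orbital integral of $ch(\rho)$ at an elliptic $g$ would be $\chi_\rho(g^{-1})$.

The theorem itself holds with either convention. After conjugation by a Weyl element, using left $\Hb$-modules amounts to replacing $M_U$ by $M_{\bar U}$ in the description of $\Smb$. Now $M_+$ is determined by $M$ and by its localization at $z=0$, glued over $\Ce(z)$. The standard intertwining operator is rational and generically invertible \cite[\S IV]{W}. So it identifies the two normalized Jacquet modules over $\Ce(z)$, functorially in $M$. This gives an equivalence of the two compactified categories over $\Zb$. It is the identity on $Sm$ and on $Adm$, and so it transports both parts of the theorem.
\end{remark}

\subsection{An explicit model for $HH_0$}
Write $C(\cdot)$ for the Hochschild complex of an algebra or a $\Ce$-linear category. Its first differential is $\alpha\otimes\beta\mapsto\alpha\beta-\beta\alpha$. We use three standard facts.

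\begin{itemize}
\item Morita invariance. Adjoining direct summands of finite sums of objects does not change $C$ up to quasi-isomorphism. For matrices the quasi-isomorphism is the generalized trace \cite[\S1.2]{L}.
\item \'Etale base change. For an algebra $S$ over a commutative algebra $Z$ and an \'etale map $Z\to Z'$, we have $HH_*(S)\otimes_ZZ'\cong HH_*(S\otimes_ZZ')$. As in the commutative case \cite{WG}, this holds because $Z'$ is flat over $Z$ and is a direct factor of $Z'\otimes_ZZ'$.
\item The Hochschild--Kostant--Rosenberg theorem. For $S=\Ce[z]$ or $\Ce[z^{\pm1}]$, the maps $s\mapsto s$ and $s\otimes s'\mapsto s\,ds'$ define a quasi-isomorphism $C(S)\to S\oplus\Omega^1_S[1]$, see \cite[Ch.~3]{L}.
\end{itemize}

Consider pairs $X=(e,D)$, where $D$ is a height and $e\in\HH$ is an idempotent supported on a compact open subgroup fixing $D$. Multiplication by $D$ defines a grading on $e\Pi$ with finite-dimensional pieces, and $z$ shifts this grading by one. Hence
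\[
P(e,D)=(e\HH,\ e\Pi_{D\ge0})
\]
is a locally projective object of $\Smb$.

\begin{prop}\label{model}
There is an embedding $HH_0(\Smb)\subset E_G$ with the following properties.

a) The image of $HH_0^c(Sm)$ in $HH_0(\Smb)$ equals the image of $E^0$ in $E_G$.

b) $\chb(P(e,D))$ is the class of $[e]_D$.
\end{prop}

\begin{proof}
\emph{Step 1: gluing.} Define three categories $\CC$, $\CC_T$, $\CC_+$ whose objects are the pairs $X$. The morphisms from $X$ to $X'=(e',D')$ are, respectively,
\[
e'\HH e,\qquad \Hom_R(e\Pi,e'\Pi),\qquad \Hom_{R^+}(e\Pi_{D\ge0},e'\Pi_{D'\ge0}).
\]
The action of $\HH$ on $\Pi$ gives a functor $\CC\to\CC_T$, and $\CC_+\subset\CC_T$.

The objects $P(e,D)$ include the local generators $P(e,D_0)=e\Hb$. By Morita invariance, $\F$ may be computed from the sheaf of categories that they form. This sheaf has sections $\CC$ over $\Z$, and its pull-back to $\Spec R^+$ agrees with $\CC_+$ near $z=0$.

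The complex $R\Gamma(\Zb,\F)$ is the fiber of $R\Gamma(\Z,\F)\to R\Gamma_\partial(\F)[1]$. Local cohomology along $\partial$ can be computed on an \'etale neighborhood. By base change we get
\[
R\Gamma(\Zb,\F)\simeq\mathrm{fib}\big(C(\CC)\to C(\CC_T)/C(\CC_+)\big).
\]
The class $\chb(P(e,D))$ is represented by $(\mathrm{id}_X,0)$.

\emph{Step 2: the boundary.} Define a map $\varepsilon:C(\CC_T)\to R\oplus R[1]$, where the target has zero differential, by
\[
\varepsilon(\alpha)=\Tr\alpha,\qquad
\varepsilon(\alpha\otimes\beta)=\Tr\big(\alpha(D'\beta-\beta D)\big)\quad\text{for }\beta:X\to X',\ \alpha:X'\to X .
\]
In the degree zero part of each $e\Pi$ choose a basis of $O^\times$-eigenvectors. Morphisms become matrices over $R$, and $D'\beta-\beta D=z\,d\beta/dz$. So $\varepsilon$ is the generalized trace followed by the Hochschild--Kostant--Rosenberg map, with $1$-forms written as multiples of $dz/z$. It is therefore a quasi-isomorphism, and it restricts to a quasi-isomorphism $C(\CC_+)\to R^+\oplus zR^+[1]$. Thus
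\begin{equation}\label{fib}
R\Gamma(\Zb,\F)\simeq\mathrm{fib}\big(C(\CC)\xrightarrow{\ \varepsilon\ }R/R^+\oplus\Rb[1]\big).
\end{equation}

\emph{Step 3: passing to $\HH$.} Forgetting the objects is a quasi-isomorphism $C(\CC)\to C(\HH)$, by Morita invariance. Define $\varepsilon_0$ on $C(\HH)$ by the formulas of Step 2 with $D=D'=D_0$. Cyclicity of the trace gives
\[
\varepsilon_0(\alpha\otimes\beta)-\varepsilon(\alpha\otimes\beta)
=\Tr((D-D_0)\alpha\beta)-\Tr((D'-D_0)\beta\alpha).
\]
So the map sending an endomorphism $f$ of $X$ to $\Tr((D-D_0)f)$ is a homotopy between $\varepsilon_0$ and $\varepsilon$. Hence we may replace $(C(\CC),\varepsilon)$ by $(C(\HH),\varepsilon_0)$ in \eqref{fib}. In degree zero this takes $(f,0)$, for an endomorphism $f$ of $X$, to $[f]_D$.

We conclude that $HH_0(\Smb)$ is the quotient of $\{(f,\omega)\in E\ |\ \Tr f\in R^+\}$ by the span of the elements
\[
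r(\alpha,\beta)=\big(\alpha\beta-\beta\alpha,\ \Tr(\alpha[D_0,\beta])\big),\qquad\alpha,\beta\in\HH,
\]
and that b) holds.

\emph{Step 4: the relations.} The expression $r(\alpha,\delta_y)$ also makes sense for $y\in G$. By \eqref{action},
\[
r(\delta_y*f,\ \delta_{y^{-1}})=y(f,0)-(f,0).
\]
For fixed $\alpha$ the function $y\mapsto r(\alpha,\delta_y)$ is therefore locally constant, and $r(\alpha,\beta)=\int\beta(y)\,r(\alpha,\delta_y)\,dy$. So the elements $r(\alpha,\beta)$ span exactly the kernel of $E\to E_G$. This gives the embedding.

Finally, by Step 2 the group $H_0(\widehat\F)$ is the componentwise $z$-adic completion of $R^+$, and the map to it in \eqref{triangle} is $(f,\omega)\mapsto\Tr f$. This proves a).
\end{proof}

\section{Calculations on the tree}\label{sec_pf}

We now prove Theorem \ref{main}. The isomorphism in part a) is induced by the inclusion $\KK^c\subset E^0$.

This map involves no choices. It sends $f$ to the cycle $(f,0)$ of \eqref{fib}, where $f$ is viewed as an endomorphism of any $(e,D)$ with $f\in e\HH e$. By Step 3 the class does not depend on $(e,D)$. It is also the map of \cite[\S5.3]{BK}. The boundary component of the cocycle written there is made of kernels vanishing on the diagonal of $\Pone\times\Pone$, and $\varepsilon$ kills it.

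\subsection{Calculation of coinvariants}
In view of Proposition \ref{model}(a), part a) of the theorem is the following statement.

\begin{prop}\label{coinv}
The map $\KK^c_G\to E^0_G$ is bijective, and $E^0_G\to E_G$ is injective.
\end{prop}

Let $St\subset\mcS(\Pone)$ be the space of measures of total mass zero. Thus $\Tr f=0$ means $Af\in St\otimes R$.

\begin{lem}\label{onto}
The image of $A$ contains $St\otimes R$.
\end{lem}

\begin{proof}
Fix $\Phi\in St\otimes R$. We first show that for each $c\in F$ there is $f_c\in\HH$ with $Af_c(a)=\Phi(a)$ whenever $a+a^{-1}=c$. If there is no such $a$, take $f_c=0$. Otherwise it is enough to define $f_c$ on the closed set $\{\tr=c\}$.

Suppose $a\ne\pm1$. This set is then $G/T=\Pone\times\Pone\setminus\text{diagonal}$. By \eqref{tr2}, $Af(a)$ and $Af(a^{-1})$ are nonzero multiples of the two marginals of the measure $f(yt_ay^{-1})\,dy$. The space $St$ is spanned by measures $\nu$ whose support is not all of $\Pone$. For such $\nu$ choose $\nu'\in\mcS(\Pone)$ of mass one, with support disjoint from that of $\nu$. Then $\nu\times\nu'$ and $\nu'\times\nu$ have marginals $(\nu,0)$ and $(0,\nu)$. So every pair in $St\oplus St$ occurs.

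Suppose $a=\pm1$, and let $\psi$ be a locally constant function on $\Pone$. For $x$ of trace $c$, put $f(x)=\psi(\ker(x-a))$ if the largest entry of $x-a$ has absolute value $1$, and $f(x)=0$ otherwise. By \eqref{tr1}, $Af(a)$ is a fixed nonzero multiple of $\psi\,dk$. So every measure occurs.

Since $Af_c-\Phi$ has compact support, it vanishes whenever $a+a^{-1}$ is close to $c$. For a locally constant function $\theta$ on $F$, multiplying $f$ by $\theta\circ\tr$ multiplies $Af(a)$ by $\theta(a+a^{-1})$. A finite partition of unity on the compact set $\{a+a^{-1}\ |\ \Phi(a)\neq0\}$ now glues the $f_c$ into a function $f$ with $Af=\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coinv}]
The kernel of $E\to E_G$ is spanned by the elements $yv-v$ with $y\in K_i$, $i=0,1$. Subtracting from $v$ its average over $K_i$ does not change $yv-v$, and it puts $v$ in $E^0$. This proves the second assertion.

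Let $Q=St\oplus\Ce$, with the action
\[
y(\nu,c)=\Big(y_*\nu,\ c+\int(D_0-{}^{y^{-1}}\!D_0)\,\nu\Big).
\]
By \eqref{action} and Lemma \ref{onto}, the map $(f,\omega)\mapsto(Af|_{|a|\ge1},\omega)$ is a surjection of $G$-modules $E^0\to Q\otimes\Rb$. To find its kernel, split $f$ into its parts on compact and noncompact elements. Conjugation identifies the noncompact elements with $G/T\times\{|a|>1\}$. Using \eqref{tr2} we get an exact sequence
\begin{equation}\label{ses}
0\to\KK^c\oplus\big(N\otimes\mcS(\{|a|>1\})\big)\to E^0\to Q\otimes\Rb\to0,
\end{equation}
where $N$ is the kernel of the push-forward $\mcS(G/T)\to\mcS(G/B)$.

Up to a twist by the modulus character, $N$ is compactly induced from the $B$-module of measures of mass zero on $B/T\cong U$. Each such measure is killed by averaging over a large compact subgroup of $U$. So $N_G=0$ by Frobenius reciprocity \cite[\S2]{BZ}.

For a smooth module $M$, the space $M_G$ is the cokernel of $M_I\to M_{K_0}\oplus M_{K_1}$, and these three functors of $M$ are exact. Apply the snake lemma to \eqref{ses}. It remains to check that $Q_I\to Q_{K_0}\oplus Q_{K_1}$ is bijective.

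Each $K_i$ has one orbit on $\Pone$, and $I$ has two. Hence $\dim Q_{K_i}=1$ and $\dim Q_I=2$. The functional
\[
\ell_i(\nu,c)=c+\int(D_0-D_i)\,\nu
\]
is nonzero and $K_i$-invariant, so it identifies $Q_{K_i}$ with $\Ce$. The function $D_0-D_1$ takes the value $0$ at $v_1$ and $1$ at $v_2$. So $\ell_0$ and $\ell_1$ are linearly independent, and the map is bijective.
\end{proof}

\subsection{The Chern character and a horoball}
The vertices of the Bruhat--Tits tree $\TT$ are the lattices $yL_0$ and $yL_1$, $y\in G$. The edges are the inclusions between them, which gives a $G$-invariant orientation. For a simplex $\tau$ let $L_\tau$ be the intersection of its vertices. The three $G$-orbits of simplices are represented by $\sigma=0,1,01$, namely $L_0$, $L_1$ and the edge joining them. We put $K_{01}=I$ and $D_{01}=D_1$. Then, for all three $\sigma$,
\begin{equation}\label{member}
v\in L_{y^{-1}\sigma}\iff D_\sigma(yv)\ge0 .
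\end{equation}

The standard apartment has vertices $x_{2i}=\varpi^{-i}O\oplus\varpi^iO$ and $x_{2i+1}=\varpi^{-i}O\oplus\varpi^{i+1}O$. Its $U$-translates cover $\TT$. So the \emph{horoball}
\[
\BB=\{\tau\ |\ v_1\in L_\tau\}
\]
is the union of the $U$-translates of the ray $(x_j)_{j\ge0}$. Any two of these rays meet, so $\BB$ is a subtree.

Let $(\rho,V)\in Adm$. For a vertex $x$ put $\Gamma_x=\{\gamma\in G\ |\ (\gamma-1)L_x\subset\varpi^mL_x\}$ and $V_x=V^{\Gamma_x}$. Here $m\ge1$ is chosen so large that $V=\sum_xV_x$. For an edge $\tau$ with vertices $x,x'$ put $V_\tau=V_x\cap V_{x'}$. All these spaces are finite-dimensional.

Each $V_\sigma$ is a right $\HH(K_\sigma)$-module, where $\HH(K_\sigma)=\mcS(K_\sigma)$. Write $V_\sigma\cong\bigoplus_je_{\sigma,j}\HH(K_\sigma)$ with idempotents $e_{\sigma,j}\in\HH(K_\sigma)$, and set $f_\sigma=\sum_je_{\sigma,j}$.

\begin{prop}\label{chern}
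In $E_G$ we have $\chb(\rho)=\sum_\sigma(-1)^{\dim\sigma}[f_\sigma]_{D_\sigma}$.
\end{prop}

For a subtree $\Sigma$, let $C_i(\Sigma)$ be the direct sum of the $V_\tau$ over its $i$-simplices. Put $V(\Sigma)=\sum_{x\in\Sigma}V_x\subset V$.

\begin{lem}[\cite{SS,Ko,MS}]\label{exact}
The sequence $0\to C_1(\Sigma)\to C_0(\Sigma)\to V(\Sigma)\to0$ is exact.
\end{lem}

\begin{proof}
Let $p_x$ denote averaging over $\Gamma_x$. If $x$ and $x'$ are adjacent, then $\Gamma_x$ fixes $x'$, so $p_x$ and $p_{x'}$ commute. The Iwahori factorization
\[
\Gamma_{x_j}=u(\varpi^{m-j}O)\cdot t_{1+\varpi^mO}\cdot\bar u(\varpi^{m+j}O)
\]
shows that $\Gamma_{x'}\subset\Gamma_x\Gamma_{x''}$ whenever $x'$ lies between $x$ and $x''$. In that case $p_xp_{x'}p_{x''}=p_xp_{x''}$.

By passing to a direct limit we may assume that $\Sigma$ is finite, and we use induction. Let $\Sigma$ be obtained from $\Sigma'$ by attaching a leaf $x$ at $x'$. The inductive step amounts to the inclusion $V_x\cap V(\Sigma')\subset V_{x'}$. On $V(\Sigma')$ we have $p_x=p_xp_{x'}=p_{x'}p_x$. So a vector $v$ in the intersection satisfies $v=p_xv=p_{x'}v$.
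\end{proof}

\begin{proof}[Proof of Proposition \ref{chern}]
The sequence of Lemma \ref{exact} for $\BB$ is a $U$-stable subcomplex of the one for $\TT$. Since taking $U$-coinvariants is exact, we get an exact subcomplex
\[
0\to C_1(\BB)_U\to C_0(\BB)_U\to V(\BB)_U\to0
\]
of the Jacquet module of the sequence for $\TT$.

The element $z$ acts through $t_\varpi^{-1}$, which sends $x_j$ to $x_{j+2}$. So the subcomplex is $R^+$-stable, and it becomes the whole complex after inverting $z$. As $V_U$ is finite-dimensional, its $z$-stable subspace $V(\BB)_U$ is also $z^{-1}$-stable. Hence $V(\BB)_U=V_U$. The objects $(C_i(\TT),C_i(\BB)_U)$ therefore form a resolution of $\rho$ in $\Smb$.

The summand of $C_{\dim\sigma}(\TT)$ coming from the orbit of $\sigma$ is
\[
V_\sigma\otimes_{\HH(K_\sigma)}\HH=\bigoplus\nolimits_je_{\sigma,j}\HH.
\]
Measures supported on $K_\sigma y$ correspond to the simplex $y^{-1}\sigma$. By \eqref{member}, this simplex lies in $\BB$ exactly when $D_\sigma(yv_1)\ge0$. So the corresponding object of $\Smb$ is $\bigoplus_jP(e_{\sigma,j},D_\sigma)$. Now apply Proposition \ref{model}(b).
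\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}
Let $f_\rho\in\KK^c$ represent $\chb(\rho)$. The maps $\Tr$ and $WO_g$ factor through $E_G$, the latter by Lemma \ref{WO}(a). So Proposition \ref{chern} gives
\begin{equation}\label{two}
\sum_\sigma(-1)^{\dim\sigma}\Tr f_\sigma=0,\qquad
WO_g(f_\rho)=\sum_\sigma(-1)^{\dim\sigma}WO_g([f_\sigma]_{D_\sigma}).
\end{equation}

For $k\in K_\sigma$, the trace of $\rho(k)$ on $V_\sigma$ is the trace of the operator $h\mapsto f_\sigma*h*\delta_{k^{-1}}$ on $\HH(K_\sigma)$. This trace equals $\int_{K_\sigma}f_\sigma(xkx^{-1})\,dx$. Suppose that $g$ preserves a finite subtree $\Sigma$. Using Lemma \ref{exact} and summing over the simplices fixed by $g$, we get
\begin{equation}\label{lef}
\tr\big(\rho(g),V(\Sigma)\big)=\sum_\sigma(-1)^{\dim\sigma}\int_{\{y\,|\,y^{-1}\sigma\in\Sigma\}}f_\sigma(ygy^{-1})\,dy .
\end{equation}

Fix a compact regular semisimple $g_0$. We claim that there are a neighborhood $\Omega$ of $g_0$ and an increasing sequence of finite $\Omega$-stable subtrees $\Sigma_n$ exhausting $\TT$, such that
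\begin{equation}\label{claim}
\tr\big(\rho(g),V(\Sigma_n)\big)=WO_g(f_\rho)\qquad\text{for all }g\in\Omega\text{ and all large }n,
\end{equation}
with a bound on $n$ independent of $g$.

Suppose $g_0$ is elliptic. Its fixed subtree is nonempty, and it is finite because $g_0$ fixes no end of $\TT$. All $g$ near $g_0$ are elliptic and have the same fixed subtree. Let $\Sigma_n$ be the balls around one of its vertices. Once $\Sigma_n$ contains the fixed subtree, the integrals in \eqref{lef} extend over all of $G$. Then \eqref{claim} follows from \eqref{two}.

Suppose $g_0$ is split. After conjugation we may assume $g_0=t_{a_0}$. The $K_0$-conjugates of the elements $t_a$, for $a$ near $a_0$, form a neighborhood $\Omega$ of $g_0$, because the conjugation map is submersive there. Put
\[
\Sigma_n=\{\tau\ |\ \varpi^nv_1\in L_\tau,\ \varpi^nv_2\in L_\tau\}=\{\tau\ |\ \varpi^nL_0\subset L_\tau\},\qquad n\ge0.
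\]
This set is finite and $K_0$-stable. It is a subtree, being the intersection of two translates of $\BB$. Both sides of \eqref{claim} are invariant under $K_0$-conjugation, so we may take $g=t_a$. By \eqref{member}, the domain of integration in \eqref{lef} is $G(D_\sigma,n)$. Apply Lemma \ref{WO}(b). By \eqref{two}, the multiples of $2n+1$ cancel and the remaining terms add up to $WO_g(f_\rho)$. This proves the claim.

Finally, let $h\in\HH$ be supported in $\Omega$. The operator $\rho(h)=\int h(g)\rho(g)\,dg$ has finite rank. So for large $n$ its image lies in the $\Omega$-stable subspace $V(\Sigma_n)$, and
\[
\tr\rho(h)=\int h(g)\,\tr\big(\rho(g),V(\Sigma_n)\big)\,dg=\int h(g)\,WO_g(f_\rho)\,dg .
\]
By \eqref{claim} the function $g\mapsto WO_g(f_\rho)$ is locally constant on $\Omega$. It is therefore the character of $\rho$ there, and $\chi_\rho(g_0)=WO_{g_0}(f_\rho)$. \qed

\end{document}
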